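# The complex Brjuno function through its period function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex Brjuno function $\mathcal B$ is a periodic holomorphic function on the upper half-plane whose imaginary part has the Brjuno function as boundary value. Marmi, Moussa and Yoccoz proved that $\operatorname{Re}\mathcal B$ is bounded, and that its trace is continuous at the irrationals and drops by $\pi/q$ at each rational $p/q$.

We give a short proof. The trace $v$ satisfies $v(x)+xv(1/x)=g(x)$ with $g$ continuous on $[0,1]$, and this equation is solved by a uniformly convergent series. The same argument gives their theorem for general data. It also leads quickly to their tangential limits of $\operatorname{Im}\mathcal B$.

## 1. Introduction

### 1.1 The real Brjuno function

An irrational $\alpha$ with convergents $p_k/q_k$ is a *Brjuno number* when $\sum q_k^{-1}\log q_{k+1}$ converges. By [Br] and [Yo], this holds exactly when every holomorphic germ $e^{2\pi i\alpha}z+O(z^2)$ is linearizable.

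Let $A(x)=\{1/x\}$ be the Gauss map. For a function $u$ on $(0,1)$ put
$$Tu(x)=x\,u(A(x)).$$
For real $f\in L^2(0,1)$, let $B_f$ be the $1$-periodic extension of $\sum_{r\ge0}T^rf$. Then, almost everywhere,
$$B_f(x)=f(x)+xB_f(1/x),\qquad 0<x<1. \tag{1.1}$$
The *Brjuno function* $B$ corresponds to $f(x)=-\log x$. Its series converges precisely at the Brjuno numbers (Appendix 1).

### 1.2 The complex Brjuno function

Let $\varphi$ be holomorphic on $\overline{\mathbb C}\setminus[0,1]$ and vanish at infinity. Marmi, Moussa and Yoccoz [MMY2] define
$$T\varphi(z)=\sum_{m\ge1}\Big\{\varphi'(-m)-z\big[\varphi(1/z-m)-\varphi(-m)\big]\Big\} \tag{1.2}$$
and, for $z$ in the upper half-plane $\mathbb H$,
$$\mathcal B_\varphi(z)=\lim_{N\to\infty}\sum_{|n|\le N}\ \sum_{r\ge0}(T^r\varphi)(z-n). \tag{1.3}$$
The *complex Brjuno function* is $\mathcal B=\mathcal B_{\varphi_0}$, where $\varphi_0(z)=-\frac1\pi\mathrm{Li}_2(1/z)$.

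### 1.3 Main results

We reprove the main theorem of [MMY2], both for $\mathcal B$ and in its general form. References to that paper follow the numbering of its arXiv version.

1. *$\operatorname{Re}\mathcal B$ is bounded on $\mathbb H$. It extends continuously to the compactification of $\mathbb H/\mathbb Z$ in which each rational is replaced by an arc of directions. Its trace is continuous at the irrationals and has a decreasing jump of $\pi/q$ at $p/q$.* This is Theorem 4.2 below, and Corollary 5.9 with formula (5.15) in [MMY2].
2. *For real $\varphi$, boundedness and continuous extension pass from $\operatorname{Re}\varphi$ to $\operatorname{Re}\mathcal B_\varphi$, with $\sup|\operatorname{Re}\mathcal B_\varphi|\le C\sup|\operatorname{Re}\varphi|$.* This is Theorem 4.3 below, and Corollary 5.8 in [MMY2].

We then deduce the tangential convergence of $\operatorname{Im}\mathcal B$ to $B$ (Theorem 5.1 below, Theorem 5.19 in [MMY2]). In [MMY2] this comes from a separate uniform estimate near the rationals, Theorem 5.10, which we neither use nor reprove.

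### 1.4 The method and earlier work

The proof in [MMY2] builds a complex continued fraction and estimates the iterates of (1.2) on each of its domains. Lee, Marmi, Petrykiewicz and Schindler [LMPS] follow the same route for the $k$-Brjuno and Wilton functions. I know of no other proof.

Here we never estimate these iterates. We study the single function $\mathcal B(z)+z\mathcal B(1/z)$. Since $1/z$ exchanges the two half-planes, its boundary values are
$$\big[v(x)+xv(1/x)\big]+i\big[B(x)-xB(1/x)\big],$$
where $v$ is the trace of $\operatorname{Re}\mathcal B$. By (1.1), the second bracket is $-\log|x|$ up to a harmless error, on both sides of $0$. The conjugate of $-\log|x|$ is a step function, so the first bracket is continuous on $[0,1]$. What remains is a contraction argument on the real line.

Several ingredients come from earlier work.

- Period functions of this type are those of Lewis and Zagier [LZ] and of Bettin and Conrey [BC].
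- The contraction of $T$ on $L^2$ is from [MMY1], as are the substitutions used for $t<0$ in Proposition 3.1, which serve there to compute the odd part of $B$.
- The computation in Lemma 2.2 is that of [MMY2, §1.4]. The first and last terms of (3.2) correspond to the auxiliary function $\varphi_1$ of that paper.
- Reading continuity and jumps off a reciprocity equation is done in [BD, Theorem 1.1] and [BLM, Theorem 1.2].
- Cutting the Brjuno series at a depth fixed by the scale, as in Section 5, is used by Balazard and Martin [BM] to find the Lebesgue points of $B$.

The new step is the equation for $v$ with a continuous right-hand side, which replaces the complex continued fraction.

### 1.5 Summary of the contents

Section 2 identifies $\mathcal B_\varphi$ with a Cauchy integral and shows how such integrals behave under inversion. Section 3 computes the period function. Sections 4 and 5 treat the real and imaginary parts. The appendices state the classical facts we use. No result of [MMY2] is assumed, and $C$ denotes various absolute constants.

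## 2. The operator $T$ and Cauchy integrals

### 2.1 Inverting $1\pm T$

Let $\mathcal R$ be the space of real $1$-periodic functions on $\mathbb R\setminus\mathbb Q$ that are continuous and have finite one-sided limits at every rational. Such functions are bounded, and $\mathcal R$ is complete for the supremum norm. We identify a periodic function with its restriction to $(0,1)$.

**Lemma 2.1.** *The operators $1\pm T$ are invertible on $L^2(0,1)$, on $L^\infty(0,1)$ and on $\mathcal R$, with inverses $\sum_{r\ge0}(\mp T)^r$.*

*Proof.* If $u\in\mathcal R$, then $xu(1/x)$ is continuous at the irrationals of $(0,1)$, has one-sided limits at the rationals of $(0,1]$, and tends to $0$ at $0$. So $T$ preserves $\mathcal R$.

Since $1/x\ge1+A(x)\ge2A(x)$, we have $xA(x)\le\frac12$. Hence $|Tu|\le|u\circ A|$ and $|T^2u|\le\frac12|u\circ A^2|$. As $A$ preserves the measure $dx/(1+x)$, we get $\|T\|\le1$ and $\|T^2\|\le\frac12$, both in $L^2(dx/(1+x))$ and in the supremum norm. ∎

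### 2.2 The function $\mathcal B_\varphi$ as a Cauchy integral

Let $u$ be real and locally square integrable, and either compactly supported or $1$-periodic. Put
$$\mathcal Cu(z)=\frac1\pi\lim_{N\to\infty}\int_{-N}^N\frac{u(t)\,dt}{t-z}\quad(z\notin\mathbb R),\qquad \mathcal Hu(x)=\lim_{y\downarrow0}\operatorname{Re}\mathcal Cu(x+iy).$$
The standard properties of these transforms are listed in Appendix 2. From now on, *the datum $f$ is extended by zero outside $(0,1)$, while $B_f$ is periodic.*

Both lemmas below rest on the identity
$$\frac{z^2}{sz-1}=\frac zs+\frac1{s^2}-\frac{s^{-3}}{1/s-z}. \tag{2.1}$$

**Lemma 2.2.** *If $f\in L^2(0,1)$ is real and $\varphi=\mathcal Cf$, then $\mathcal B_\varphi=\mathcal CB_f$. In particular $\mathcal B=\mathcal CB$.*

*Proof.* Multiply (2.1) by $f(s-m)/\pi$, integrate over $m<s<m+1$, and put $t=1/s$ in the last term. This gives
$$z\varphi(1/z-m)=z\varphi(-m)+\varphi'(-m)-\frac1\pi\int_{1/(m+1)}^{1/m}\frac{Tf(t)\,dt}{t-z}.$$
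Summing over $m$, we find $T\varphi=\mathcal C(Tf)$. By Lemma 2.1, $\sum_rT^r\varphi=\mathcal C(B_f\mathbf 1_{(0,1)})$, and the sum of the translates in (1.3) is $\mathcal CB_f$.

For $f=-\log$, expanding in powers of $1/z$ gives $\mathcal Cf(z)=-\frac1\pi\sum_{n\ge1}n^{-2}z^{-n}=\varphi_0(z)$. ∎

### 2.3 Inversion

Set
$$J=(-\tfrac12,3),\qquad K=\{z:\operatorname{Re}z\ge0,\ |z|\le2\},\qquad u^\sharp(t)=t\,u(1/t).$$
We write $\operatorname{Reg}(M)$ for any function on $K\setminus\mathbb R$ that extends continuously to $K$, is real on $[0,2]$, and is bounded by $CM$.

**Lemma 2.3.** *Let $u$ be periodic or supported in $[-1,2]$, and let $M$ be its norm in $L^2(-1,2)$. Then*
$$\mathcal Cu(z)=\mathcal C(u\mathbf 1_J)(z)+\operatorname{Reg}(M),\qquad z\,\mathcal Cu(1/z)=-\mathcal C(u^\sharp\mathbf 1_J)(z)+\operatorname{Reg}(M).$$

*Proof.* Outside any fixed neighbourhood of $0$, the integrals of $|u(s)|/s^2$ and of $u(s)/s$ are $O(M)$. The second is taken symmetrically at infinity; for periodic $u$, pair $s+n$ with $s-n$.

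The first formula follows by writing $\frac1{t-z}=\frac1t+\frac z{t(t-z)}$ for $t\notin J$.

For the second, start from
$$z\,\mathcal Cu(1/z)=\frac1\pi\int u(s)\frac{z^2}{sz-1}\,ds.$$
The range $-2\le s\le\frac13$ contributes $\operatorname{Reg}(M)$, because $sz\ne1$ on the compact set $[-2,\frac13]\times K$. On the remaining range we have $t=1/s\in J$, and we apply (2.1). Its first two terms give a real affine function with coefficients $O(M)$. The third gives $-\mathcal C(u^\sharp\mathbf 1_J)(z)$. ∎

## 3. The period function

### 3.1 General data

Fix a real $f\in L^2(0,1)$ and write
$$b=B_f,\qquad F=\mathcal Cb,\qquad v=\mathcal Hb,\qquad G(z)=F(z)+zF(1/z).$$
The function $v$ is periodic and belongs to $L^2(0,1)$. Taking boundary values of $\operatorname{Re}G$ gives, almost everywhere on $(0,1)$,
$$(1+T)v=g,\qquad\text{where } g(x)=\lim_{y\downarrow0}\operatorname{Re}G(x+iy). \tag{3.1}$$
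The next proposition expresses $G$ in terms of $f$ alone, up to a regular error.

**Proposition 3.1.** *Let*
$$\rho(t)=f(t)-tf(1/t)+f(1+t)+(1+t)f\Big(\frac{-t}{1+t}\Big). \tag{3.2}$$
*Then $G=\mathcal C(\rho\mathbf 1_J)+\operatorname{Reg}(\|f\|_2)$.*

*Proof.* By Lemmas 2.1 and 2.3,
$$G=\mathcal C\big((b-b^\sharp)\mathbf 1_J\big)+\operatorname{Reg}(\|f\|_2).$$
We compute $b-b^\sharp$ from (1.1). It equals $f(t)$ for $0<t<1$. Applying (1.1) at $1/t$ shows that it equals $-tf(1/t)$ for $t>1$.

For $-\frac12<t<0$, put $t^*=-t/(1+t)\in(0,1)$. Then $1/(1+t)=1+t^*$ and $1/t^*=-1/t-1$. Periodicity and two applications of (1.1) give
$$b(t)=f(1+t)+(1+t)\,b(t^*)=f(1+t)+(1+t)f(t^*)-t\,b(-1/t).$$
Thus $b-b^\sharp=\rho+r$ on $J$, where
$$r(t)=|t|\,\big[b(1/t)+b(-1/t)\big]\,\mathbf 1_{(-1/2,0)}(t).$$
Since $b$ is periodic,
$$\int\frac{|r(t)|}{|t|}\,dt\le\int_{|s|>2}\frac{|b(s)|}{s^2}\,ds\le C\|f\|_2.$$
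Finally, $|t-z|\ge|t|$ when $t<0$ and $z\in K$. By dominated convergence, $\mathcal Cr=\operatorname{Reg}(\|f\|_2)$. ∎

### 3.2 The logarithm

**Corollary 3.2.** *For $f=-\log$ we have, on $K\cap\mathbb H$,*
$$G(z)=-i\log z+E(z),$$
*where $E$ is continuous on $K\cap\{\operatorname{Im}z\ge0\}$ and real on $[0,1]$. In particular, $g=E|_{[0,1]}$ is continuous on $[0,1]$.*

*Proof.* Substituting in (3.2) gives $\rho(t)=-\log|t|+\sigma(t)$ on $J$, with
$$\sigma(t)=\begin{cases}t\log\dfrac{1+t}{|t|},&-\frac12<t<0,\\[4pt] 0,&0\le t\le1,\\ (1-t)\log t,&1<t<3.\end{cases}$$
The function $\sigma$ is Hölder continuous on $J$. So $\mathcal C(\sigma\mathbf 1_J)$ extends continuously from $\mathbb H$ to $J$, with imaginary part $\sigma$, which vanishes on $[0,1]$.

Next, $\log|z|$ is the Poisson integral of $\log|t|$. Hence the imaginary part of
$$\mathcal C(-\log|t|\,\mathbf 1_J)(z)+i\log z$$
is the Poisson integral of a function that vanishes on $J$. By Schwarz reflection, this expression is holomorphic across $J$ and real on $J$. Proposition 3.1 completes the proof. ∎

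## 4. Boundary behaviour of the real part

### 4.1 The compactification

Following [MMY2, §5.2], let
$$\widehat{\mathbb H}=\mathbb H\sqcup(\mathbb R\setminus\mathbb Q)\sqcup\big(\mathbb Q\times[-\tfrac\pi2,\tfrac\pi2]\big).$$
This set projects onto $\mathbb H\cup\mathbb R$. For real $\alpha$, put $\theta_\alpha=\frac\pi2-\arg(z-\alpha)$ at the points lying over $z\ne\alpha$, with $\arg\in[0,\pi]$. For rational $\alpha$, put also $\theta_\alpha(\alpha,\theta)=\theta$.

We give $\widehat{\mathbb H}$ the weakest topology for which the projection and all $\theta_\alpha$ with $\alpha\in\mathbb Q$ are continuous. The compactification $\widehat{\mathbb H/\mathbb Z}$ is the quotient $\widehat{\mathbb H}/\mathbb Z$ with the point $i\infty$ added.

**Lemma 4.1.** *The Poisson integral $U$ of a function $u\in\mathcal R$ is bounded and extends continuously to $\widehat{\mathbb H/\mathbb Z}$. The extension equals $u$ at the irrationals, and for rational $\alpha$,*
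$$U(\alpha,\theta)=\frac{u(\alpha^+)+u(\alpha^-)}2+\frac\theta\pi\big(u(\alpha^+)-u(\alpha^-)\big). \tag{4.1}$$

*Proof.* Clearly $|U|\le\sup|u|$, and $U$ tends to the mean of $u$ at $i\infty$. Define $U$ on the boundary as in the statement, and fix $\alpha\in\mathbb R$.

Let $s$ be the step function equal to $u(\alpha^\pm)$ for $\pm(t-\alpha)>0$. Its Poisson integral $S$ is the right side of (4.1) with $\theta=\theta_\alpha$, which is constant if $\alpha$ is irrational. Thus $S$ is continuous on $\widehat{\mathbb H}$, and it equals $U$ at the points over $\alpha$.

The function $u-s$ is bounded and tends to $0$ at $\alpha$. Therefore $U-S\to0$ as $z\to\alpha$ in $\mathbb H$. The same holds along boundary points over $\alpha'\to\alpha$, since $U$ lies there between $u(\alpha'^-)$ and $u(\alpha'^+)$. ∎

### 4.2 The complex Brjuno function

**Theorem 4.2.** *The function $\operatorname{Re}\mathcal B$ is bounded on $\mathbb H$ and extends continuously to $\widehat{\mathbb H/\mathbb Z}$. Its trace belongs to $\mathcal R$ and has a decreasing jump of $\pi/q$ at each reduced fraction $p/q$. Moreover,*
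$$\operatorname{Re}\mathcal B(p/q,\theta)=\operatorname{Re}\mathcal B(p/q,0)-\theta/q.$$

*Proof.* By Corollary 3.2, $g\in\mathcal R$. By Lemma 2.1, equation (3.1) has a solution in $\mathcal R$ and only one solution in $L^2$. So we may take $v\in\mathcal R$, and (3.1) then holds at every irrational of $(0,1)$. Since $\operatorname{Re}\mathcal B$ is the Poisson integral of $v$, Lemma 4.1 gives boundedness and the continuous extension.

It remains to compute $\delta(\alpha)=v(\alpha^+)-v(\alpha^-)$. Letting $x\downarrow0$ in (3.1) gives $v(0^+)=E(0)$. As $F$ is bounded for $|\operatorname{Im}z|\ge1$, Corollary 3.2 gives
$$\operatorname{Re}\mathcal B(iy)=\operatorname{Re}G(iy)+O(y)\longrightarrow\frac\pi2+E(0)\qquad(y\downarrow0).$$
By (4.1), this limit is $\frac12\big(v(0^+)+v(0^-)\big)$. Hence $\delta=-\pi$ at the integers.

Now let $0<p<q$ be coprime. Since $g$ is continuous and $x\mapsto1/x$ reverses orientation, (3.1) gives
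$$\delta(p/q)=\frac pq\,\delta(q/p).$$
By periodicity and induction on the denominator, $\delta(p/q)=-\pi/q$. The last formula follows from (4.1). ∎

### 4.3 General data

**Theorem 4.3.** *Let $\varphi$ be holomorphic on $\overline{\mathbb C}\setminus[0,1]$, with $\varphi(\infty)=0$ and $\varphi(\bar z)=\overline{\varphi(z)}$. If $M=\sup_{\mathbb H}|\operatorname{Re}\varphi|$ is finite, then*
$$\sup_{\mathbb H}|\operatorname{Re}\mathcal B_\varphi|\le CM.$$
*If moreover $\operatorname{Re}\varphi$ extends continuously to $\widehat{\mathbb H}$, then $\operatorname{Re}\mathcal B_\varphi$ extends continuously to $\widehat{\mathbb H/\mathbb Z}$.*

*Proof.* We first write $\varphi$ as a Cauchy integral. The map $\psi(w)=(w+1)^2/4w$ sends the unit disc conformally onto $\overline{\mathbb C}\setminus[0,1]$. The function $\varphi\circ\psi$ vanishes at $0$ and its real part is bounded by $M$. By Parseval's identity, its $H^2$ norm is at most $\sqrt2M$.

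As $|\psi'|\le\frac12$ on the unit circle, $f(t)=\operatorname{Im}\varphi(t+i0)$ satisfies $\|f\|_2\le CM$. Cauchy's formula on the curves $\psi(\{|w|=R\})$, with $R\uparrow1$, gives $\varphi=\mathcal Cf$. So $\mathcal B_\varphi=F$ by Lemma 2.2.

Let $V=\mathcal Hf$ be the trace of $\operatorname{Re}\varphi$, so that $|V|\le M$. We apply Lemma 2.3 to the terms of (3.2). The second term is $-f^\sharp$. The third is a translate of $f$. The fourth is $u^\sharp(1+t)$ with $u(s)=f(s-1)$, and for it we use the lemma at the point $1+x\in[1,2]$. Proposition 3.1 then gives, almost everywhere on $(0,1)$,
$$g(x)=V(x)+xV(1/x)+V(1+x)-(1+x)V\Big(\frac{-x}{1+x}\Big)+e(x), \tag{4.2}$$
where $e$ is continuous on $[0,1]$ and $|e|\le CM$.

Thus $\|g\|_\infty\le CM$. By (3.1) and Lemma 2.1, $\|v\|_\infty\le CM$, and the same bound holds for the Poisson integral $\operatorname{Re}\mathcal B_\varphi$.

Under the additional hypothesis, $V$ is continuous at the irrationals and has one-sided limits at the rationals. The substitutions in (4.2) preserve rationality and irrationality, and $V(1/x)\to0$ as $x\downarrow0$. Hence $g\in\mathcal R$. So $v\in\mathcal R$ by Lemma 2.1, and Lemma 4.1 applies. ∎

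## 5. Boundary behaviour of the imaginary part

For $\kappa>0$ and $0<h<\frac12$, let
$$W_\kappa=\{w\in\mathbb H:\operatorname{Im}w\ge|\operatorname{Re}w|^\kappa\},\qquad \widetilde W_h=\{w\in\mathbb H:\operatorname{Im}w\ge\exp(-|\operatorname{Re}w|^{-h})\}.$$

**Theorem 5.1.** *We have $\operatorname{Im}\mathcal B(\alpha+w)\to B(\alpha)$ as $w\to0$ in each of the following cases:*

1. *$\alpha$ is a Brjuno number and $w\in W_\kappa$;*
2. *$q^{1/h-1}\operatorname{dist}(q\alpha,\mathbb Z)\to\infty$ as $q\to\infty$, and $w\in\widetilde W_h$.*

*Proof.* We may assume $0<\alpha<1$ and $|w|<1$, and we use the notation of Appendix 1. In case 2, (A.1) gives $q_{k+1}=o(q_k^{1/h-1})$. So $\alpha$ is a Brjuno number in both cases.

*Iteration.* We run the partial quotients of $\alpha$ on $z_0=\alpha+w$, setting $z_{k+1}=1/z_k-a_{k+1}$. With $\lambda_{-1}=1$, induction gives
$$\lambda_k:=z_0\cdots z_k=\beta_k+(-1)^kq_kw,\qquad \operatorname{Im}z_k=(-1)^k\frac{\operatorname{Im}w}{|\lambda_{k-1}|^2}.$$
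Let $N=N(w)$ be the least $k\ge0$ with $q_k|w|>\beta_k/3$. Then $N\to\infty$ as $w\to0$. Since $F(z_k)=G(z_k)-z_kF(z_{k+1})$,
$$\mathcal B(\alpha+w)=\sum_{k<N}(-1)^k\lambda_{k-1}G(z_k)+(-1)^N\lambda_{N-1}F(z_N). \tag{5.1}$$

*The sum.* For $k<N$ we have $|\lambda_k/\beta_k-1|\le\frac13$. Hence
$$\frac{z_k}{\alpha_k}=\frac{\lambda_k/\beta_k}{\lambda_{k-1}/\beta_{k-1}}$$
has positive real part and modulus in $[\frac12,2]$. In particular $z_k\in K$. By Corollary 3.2 and the symmetry $G(\bar z)=\overline{G(z)}$, the $k$-th term is bounded by $C\beta_{k-1}(1+\log(1/\alpha_k))$, which is summable.

For fixed $k$, the point $z_k$ tends to $\alpha_k$ from the half-plane of sign $(-1)^k$. So the imaginary part of the $k$-th term tends to $\beta_{k-1}\log(1/\alpha_k)$. By dominated convergence, the imaginary part of the sum tends to $B(\alpha)$.

*The remainder.* Since $\operatorname{Re}F$ is bounded, the gradient estimate for harmonic functions gives $|F'(z)|\le C/|\operatorname{Im}z|$. Integrating vertically from height $\pm1$, we obtain
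$$|F(z)|\le C\big(1+\log^+(1/|\operatorname{Im}z|)\big).$$
Also $|\lambda_{N-1}|\le\frac43\beta_{N-1}\le\frac4{3q_N}$, and therefore $|\operatorname{Im}z_N|\ge\frac9{16}\operatorname{Im}w$. The last term of (5.1) is thus at most
$$\frac C{q_N}\Big(1+\log\frac1{\operatorname{Im}w}\Big). \tag{5.2}$$

By the choice of $N$ and (A.1), one of $|\operatorname{Re}w|$ and $\operatorname{Im}w$ is at least $1/(12q_Nq_{N+1})$. In case 1 this gives
$$\log(1/\operatorname{Im}w)\le\max(1,\kappa)\log(12q_Nq_{N+1})=o(q_N),$$
by the Brjuno condition. In case 2 it gives
$$\log(1/\operatorname{Im}w)\le h^{-1}(12q_Nq_{N+1})^h=o(q_N).$$
So (5.2) tends to $0$ in both cases. ∎

## A1. Appendix 1: Continued fractions

The Gauss map preserves the measure $dx/(1+x)$. For irrational $\alpha\in(0,1)$, put $\alpha_k=A^k(\alpha)$, $a_{k+1}=\lfloor1/\alpha_k\rfloor$, $\beta_{-1}=1$ and $\beta_k=\alpha_0\cdots\alpha_k$.

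The sequences $p_k$ and $q_k$ both satisfy $y_{k+1}=a_{k+1}y_k+y_{k-1}$, starting from $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$. One has
$$\beta_k=(-1)^k(q_k\alpha-p_k),\qquad \frac1{2q_{k+1}}\le\beta_k\le\frac1{q_{k+1}}. \tag{A.1}$$
The $q_k$ grow at least geometrically. The series
$$B(\alpha)=\sum_{k\ge0}\beta_{k-1}\log(1/\alpha_k)$$
converges if and only if $\sum q_k^{-1}\log q_{k+1}$ does. See [MMY1] or [BM, §3].

## A2. Appendix 2: Cauchy and Poisson integrals

Let $u$ be as in §2.2. Facts (a) and (b) can be found in [Ga, Chapters I–III], and (c) is the Plemelj–Privalov theorem [Mu, Chapter 2].

**(a)** We have $\mathcal Cu(\bar z)=\overline{\mathcal Cu(z)}$. On $\mathbb H$, the function $\operatorname{Im}\mathcal Cu$ is the Poisson integral of $u$. At almost every real point, $\mathcal Cu$ has the nontangential limit $\mathcal Hu+iu$ from $\mathbb H$.

**(b)** If $u$ is periodic, then for $z\in\mathbb H$,
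$$\mathcal Cu(z)=\int_0^1u(t)\cot\pi(t-z)\,dt=i\hat u(0)+2i\sum_{n\ge1}\hat u(n)e^{2\pi inz}.$$
Hence $\mathcal Cu$ is periodic and bounded for $|\operatorname{Im}z|\ge1$. Moreover $\mathcal Hu\in L^2(0,1)$, and $\operatorname{Re}\mathcal Cu$ is the Poisson integral of $\mathcal Hu$.

**(c)** If $u$ is Hölder continuous on an open interval, then $\mathcal Cu$ extends continuously from $\mathbb H$ to that interval.
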